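# A short proof of McCoy's theorem on non-integer alternating surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCoy determined when the branched double cover of an alternating link arises by non-integer surgery on a knot in $S^3$. His proof reduces the problem to his earlier theorem on alternating knots with unknotting number one. We give a short proof of both theorems from the same topological inputs. The main tool is one elementary inequality for Lipschitz functions on the Tait graph.

## 1. Introduction

Write $\Sigma(L)$ for the branched double cover of a link $L$, and $\operatorname{sig}$ for signature. Changemaker lattices and tangle slopes are defined in Section 2.

**Theorem** (McCoy [M1, Theorem 1.3]). *Let $L$ be a non-split alternating link. Let $p>q>1$ be coprime, and write $p/q=n-r/q$ with $0<r<q$. The following are equivalent.*

(i) *$\Sigma(L)=S^3_{-p/q}(\kappa)$ for some knot $\kappa\subset S^3$.*

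(ii) *The Goeritz lattice of every alternating diagram of $L$ is isomorphic to a $p/q$-changemaker lattice.*

(iii) *$\det L=p$, and $L$ has an alternating diagram containing a rational tangle of slope $(q-r)/r$ with the following property. In the alternating diagram $D'$ obtained by replacing the tangle with a single crossing $c$, the crossing $c$ is an unknotting crossing. Moreover, either $c$ is positive and $\operatorname{sig}D'=-2$, or $c$ is negative and $\operatorname{sig}D'=0$.*

The condition $\det L=p$ is implicit in [M1]; without it, (iii) would not involve $n$. Split links have determinant $0$ and play no role. We also deduce the informal version of the theorem, [M1, Theorem 1.2], at the end of Section 6.

### Previous work

The only proof I know is McCoy's, given in [M1] and [M2] and collected in his thesis [M3]. It builds on Greene's work [Gr2, Gr3]. See [BKM] for later developments.

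The implication (i)⇒(ii) comes from the changemaker obstruction of Greene and Gibbons, and (iii)⇒(i) is the Montesinos trick. The substance is (ii)⇒(iii), which McCoy proves in two stages.

- In [M1] he reduces to $q=2$. This uses irreducible vectors and indecomposability in graph lattices and changemaker lattices, a basis for the "fractional part" of the lattice, and a series of coefficient estimates.
- For $q=2$ he quotes the main technical theorem of [M2]. That paper finds a marked crossing, flypes the diagram into a normal form, and simplifies it. It then shows, by cases, that the smaller diagram again has a changemaker lattice.

### What is new

Sections 3–5 prove (ii)⇒(iii) from scratch, **including the case $q=2$**. No result of [M1], [M2] or [M3] is assumed. We need no theory of irreducible vectors, no indecomposability theorem for changemaker lattices, and no standard bases. There are three new steps.

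1. McCoy's basic inequality for sums of vertices holds for every Lipschitz function on the Tait graph. Applied to a *distance function*, it immediately produces the crossings we need.
2. We use the changemaker condition in the form "a linear form maps the unit cube onto an interval of integers". We show that this property passes from one edge to *every* pair of vertices. So the induction for $q=2$ never has to compute a new changemaker vector.
3. The rational tangle is collected one crossing at a time, by deletion and contraction.

The test vectors in Lemma 1 are those of Greene and McCoy. The idea of inducting by Tsukamoto's untongue and untwirl moves [Ts] is from [M2]. The topological inputs are those of [M1] and [M2], and are stated in Section 6.

## 2. Conventions

### Graphs and lattices

Graphs are connected and drawn on the sphere. Loops and multiple edges are allowed. Let $\Lambda(G)$ be the group of integer-valued functions on the vertices of $G$, modulo constants. We regard an edge $e$, oriented from $u$ to $v$, as the linear form $e(\phi)=\phi(u)-\phi(v)$. Put
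$$\phi\cdot\psi=\sum_e e(\phi)e(\psi),$$
and call $\phi\cdot\phi$ the *norm* of $\phi$.

Call $\phi$ *Lipschitz* if $|e(\phi)|\le1$ for every edge $e$. For integers $\alpha,\beta$ with $|\alpha|\le 1$ we have $(\alpha-\beta)\beta\le0$. Summing over the edges gives
$$(\phi-\psi)\cdot\psi\le 0\qquad\text{for every Lipschitz }\phi\text{ and every }\psi. \tag{1}$$

A *cut* is the indicator function of a set of vertices. Cuts are Lipschitz, and so is the graph distance from a fixed vertex.

Every $\phi$, normalised to have minimum $0$, is the sum of its *level cuts*, the indicators of the sets $\{\phi\ge j\}$ for $j\ge1$. No edge takes opposite signs on two of these cuts. Hence their pairwise products are non-negative.

### Diagrams

A plane graph with edge weights $w(e)=\pm1$ is the white (Tait) graph of a link diagram, whose Goeritz form is $\sum w(e)e^2$. Giving every edge weight $+1$ produces an alternating diagram $D(G)$ with Goeritz lattice $\Lambda(G)$. Every connected alternating diagram arises in this way.

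For an edge $c$, let $G[c;\rho]$ be $D(G)$ with the crossing $c$ replaced by the rational tangle of slope $\rho$. Our slopes agree with those of [M1], and behave like electrical resistances.

- A crossing of weight $\pm1$ has slope $\pm1$.
- The slopes $0$ and $\infty$ are the smoothings that contract and delete the edge, respectively.
- Adding a crossing of weight $+1$ changes $\rho$ to $\rho+1$ if it is added in series, and to $\rho/(1+\rho)$ if it is added in parallel.

Thus $G[c;\rho]$ is alternating for $\rho>0$, and $G[c;-1]$ is the almost-alternating diagram obtained by changing $c$.

### Flypes

Suppose that a two-terminal subgraph lies in a disc and is joined in series or in parallel to an edge $d$. A flype interchanges this subgraph with $d$ and turns the subgraph over. It preserves the link, the weighted edges and the cycles. In the parallel case we reverse the orientations of the edges of the subgraph.

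The edge forms identify $\Lambda(G)$ with the group of integer edge labellings that sum to zero around every cycle. So *a flype preserves $\Lambda(G)$ together with all its edge forms*.

In particular, suppose that two edges $c,d$ are parallel (they have the same two ends) or in series (they form a minimal edge cut). Then we can flype $d$ across whatever lies between them, leaving $c$ untouched, so that the two crossings bound a bigon.

### Changemaker lattices

A vector $\sigma\in\mathbb Z_{\ge0}^t$ is a *changemaker* if every integer from $0$ to $\sum\sigma_i$ is the sum of a subset of its entries. By [Br], this is equivalent to the definition by inequalities in [M1].

Given integers $a_1,\dots,a_l\ge2$ with $l\geq 1$, put $m_0=0$, $m_k=m_{k-1}+a_k-1$ and $s=m_l$. Give $\mathbb Z^{t+s+1}$ its standard inner product and coordinates $x_1,\dots,x_t,y_0,\dots,y_s$. Let $C(\sigma;a_1,\dots,a_l)$ be the sublattice defined by
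$$y_0=\sum_i\sigma_ix_i,\qquad y_{m_{k-1}}=y_{m_{k-1}+1}+\dots+y_{m_k}\quad(1\le k\le l). \tag{2}$$
It is a *$p/q$-changemaker lattice* if $\sigma$ is a changemaker, $1+\sum\sigma_i^2=n$, and
$$q/r=[a_1,\dots,a_l]^-:=a_1-1/(a_2-1/(\cdots-1/a_l)).$$
This is the definition in [M1] with the signs of the $x_i$ reversed. Since $p>q$, we have $n\ge2$ and so $\sigma\neq0$.

Let $w_0,\dots,w_l$ be the coefficient vectors of the relations (2), signed so that $w_k$ has entry $1$ in position $y_{m_k}$. Their Gram matrix is tridiagonal, with diagonal $n,a_1,\dots,a_l$ and off-diagonal entries $-1$, so it has determinant $p$. They span a primitive sublattice, because the columns $y_{m_0},\dots,y_{m_l}$ form a unitriangular minor. Hence their orthogonal complement, the changemaker lattice, also has determinant $p$.

## 3. Finding a crossing

**Lemma 1.** *Let $\sigma$ be a changemaker, and let $x\in\mathbb Z^t$ satisfy $\sum\sigma_ix_i>0$. There is $z\in\{0,\pm1\}^t$ with $\sum\sigma_iz_i=1$ such that the numbers $(x_i-z_i)z_i$ are all non-negative, except possibly for one that equals $-1$.*

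*Proof.* Among the indices $k$ with $\sigma_k>0$ and $x_k\ge0$, choose one with $\sigma_k$ least. Write $\sigma_k-1=\sum_{i\in I}\sigma_i$, using only positive entries. For $i\in I$ we have $\sigma_i<\sigma_k$, so $x_i\le-1$. Put $z_k=1$, put $z_i=-1$ for $i\in I$, and put $z_i=0$ otherwise. ∎

**Lemma 2.** *Suppose that $\Lambda(G)=C(\sigma;a_1,\dots,a_l)$, where $\sigma\ne0$ is a changemaker. Then the last coordinate $y_s$ is the linear form of an oriented edge of $G$.*

*Proof.* We first show that $y_s(\phi)\le1$ for every Lipschitz $\phi$. Suppose instead that a Lipschitz $\phi$ has coordinates $(x,y)$ with $y_s\ge2$. Let $k$ be least such that $y_{m_k},\dots,y_{m_l}$ are all at least $2$. We build a vector $\psi$ with entry $1$ in each of these positions.

- If $k=0$, let the $x$-part of $\psi$ be the vector $z$ from Lemma 1, and let the remaining entries be $0$. Then $(\phi-\psi)\cdot\psi\ge(l+1)-1>0$.
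- If $k>0$, then $y_{m_{k-1}}<y_{m_k}$. By (2), $y_j\le-1$ for some $j$ with $m_{k-1}<j<m_k$. Give $\psi$ the entry $-1$ in position $y_j$, and let the remaining entries be $0$. Then $(\phi-\psi)\cdot\psi\ge l-k+1>0$.

In both cases $\psi$ satisfies (2), so we have contradicted (1).

Now write $y_s(\phi)=\sum_v\lambda_v\phi(v)$, where the integers $\lambda_v$ sum to $0$. They are not all zero: some $\sigma_i$ equals $1$, so (2) has a solution with $y_{m_0}=\dots=y_{m_l}=1$. Evaluating on the cut $\{v:\lambda_v>0\}$ shows that the positive $\lambda_v$ sum to $1$. Hence $y_s(\phi)=\phi(a)-\phi(b)$ for two distinct vertices $a,b$. Evaluating on the distance from $b$ shows that $a$ and $b$ are adjacent. ∎

## 4. The crossing unknots

**Proposition 3.** *Let $c$ be an edge of a plane graph $G$. Suppose that there are coordinates $(x_1,\dots,x_t)\colon\Lambda(G)\cong\mathbb Z^t$ such that*

(a) *the Goeritz form $Q=\sum_{e\ne c}e^2-c^2$ of $G[c;-1]$ equals $\sum x_i^2$;*

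(b) *$c$ maps the cube $\{0,1\}^t$ onto a set of consecutive integers.*

*Then $G[c;-1]$ is a diagram of the unknot.*

*Proof.* We induct on the number of edges. A diagram with one crossing is an unknot, so assume that there are at least two.

Let $f_1,\dots,f_t$ be the basis dual to the coordinates. Replacing $x_i$ by $-x_i$ only translates the cube. So we may assume that $c=\sum\sigma_ix_i$ with all $\sigma_i\ge 0$, and then (b) says that $\sigma$ is a changemaker. By (a),
$$\phi\cdot\psi=\sum_i x_i(\phi)x_i(\psi)+2c(\phi)c(\psi). \tag{3}$$

**Step 0: nugatory crossings.** The group $\Lambda(G)$ is the $Q$-orthogonal sum of the lattices of the blocks of $G$. Each $f_i$ lies in a single summand, because $Q(f_i)=1$.

Suppose that some block does not contain $c$. If its lattice is zero, the block is a loop. Otherwise its lattice contains some $f_i$. This $f_i$ is non-zero on exactly one edge, so the block is a bridge, and $\sigma_i=0$. In either case we untwist the nugatory crossing, dropping $x_i$ in the second case. This preserves (a) and (b), and we finish by induction.

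So assume that $G$ has no loops, bridges or cut vertices. Then $c\ne0$ as a form, and we may number the coordinates so that $\sigma_1=1$.

**Step 1: a forbidden pattern.** We have $c(f_1)=1$ and $f_1\cdot f_1=3$. Some level cut of $f_1$ has $c=1$, and so has norm at least $3$ by (3). Level cuts have non-negative products, so this cut is all of $f_1$.

Thus $f_1$ is the indicator of a vertex set $R$, and exactly three edges $c,g,h$ leave $R$. Orient them out of $R$, and let $c$ run from $a$ to $b$. Pairing with $f_1$ in (3) gives
$$x_1=g+h-c. \tag{4}$$
We claim that
$$\text{no Lipschitz }\phi\text{ has }c(\phi)=1\text{ and }g(\phi)=h(\phi)=-1. \tag{5}$$

Such a $\phi$ would have $x_1(\phi)=-3$. Apply Lemma 1 to its coordinates. The resulting $z$ has $z_1\ne1$, since otherwise $(x_1-z_1)z_1=-4$. Let $\psi$ be $z$ with its first entry set to $-1$. Then $c(\psi)\in\{0,1\}$.

Now compute $(\phi-\psi)\cdot\psi$ using (3). The first coordinate contributes $2$, the other coordinates contribute at least $-1$ in total, and the last term is $0$. This contradicts (1), and proves (5).

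**Step 2: we may assume that $R=\{a\}$.** If neither $g$ nor $h$ has $a$ or $b$ as an end, then the cut consisting of $a$ and the heads of $g$ and $h$ violates (5). So one of them does. We may exchange $g$ with $h$. We may also exchange $R$ with its complement, by negating all coordinates and reversing $c,g,h$. So assume that $g$ starts at $a$.

Suppose that $R\ne\{a\}$. The edges dual to $c,g,h$ form a simple closed curve around the subgraph spanned by $R$. This subgraph meets the rest of $G$ only at $a$ and at the tail of $h$. Since $G$ has no cut vertex, these two vertices are distinct, and $c,g$ are consecutive at $a$. So it is a two-terminal subgraph in series with $h$, and we flype to interchange it with $h$.

Now $c,g,h$ are exactly the edges at $a$. The edge forms are unchanged, so (a), (b), (4) and (5) still hold.

**Step 3: removing $a$.** Let $u$ and $v$ be the heads of $g$ and $h$. If both are at distance $2$ from $b$, then the distance from $b$ violates (5). So we may assume that $u$ is equal or adjacent to $b$.

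In $G[c;-1]$ the three edges at $a$ have weights $-1,+1,+1$, so a third Reidemeister move applies. It deletes $a$ and replaces $c,g,h$ by an edge $uv$ of weight $+1$ and edges $ub$ and $vb$ of weight $-1$. The move is local, so $u,v,b$ need not be distinct.

The group of the new graph is $\Lambda(G)/\mathbb Zf_1$, with coordinates $x_2,\dots,x_t$. Its Goeritz form is $x_2^2+\dots+x_t^2$, by (4) and the identity
$$g^2+h^2-c^2=(g+h-c)^2+(g-h)^2-(c-g)^2-(c-h)^2 .$$

If $u=b$, the new edge $ub$ is a loop, and we untwist it. Otherwise it is parallel to an edge of weight $+1$, and we cancel the pair by a flype and a second Reidemeister move. Neither operation changes the Goeritz form. The graph stays connected, because the path from $u$ through $v$ to $b$ remains.

We have reached a diagram $G'[c';-1]$ of the same link, where $c'$ is the edge $vb$. It has fewer crossings and satisfies (a).

**Step 4: $c'$ satisfies (b).** The form $c'(\phi)=\phi(v)-\phi(b)$ vanishes on $f_1$. So it is enough to show that it maps the original cube $\{0,1\}^t\subset\Lambda(G)$ onto consecutive integers.

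List the points of the cube in order of their $c$-values, and let $P$ and $P+\phi$ be successive points. Then $|x_i(\phi)|\le1$ for all $i$, and $|c(\phi)|\le1$ by (b).

Let $\psi$ be a partial sum of the level cuts of $\phi$. Then $(\phi-\psi)\cdot\psi\ge0$. But when this product is expanded using (3), every term is at most $0$. So every term vanishes, which gives $x_i(\psi)\in\{0,x_i(\phi)\}$ for all $i$. Hence $P+\psi$ lies in the cube.

It follows that there is a walk in the cube that visits every point and in which every step is a cut. On a cut, $|\phi(v)-\phi(b)|\le1$. So the values of $c'$ along the walk skip no integer. This proves (b) for $c'$ and completes the induction. ∎

## 5. Collecting the tangle

**Proposition 4.** *Suppose that $L$ has an alternating diagram whose Goeritz lattice is the $p/q$-changemaker lattice $C(\sigma;a_1,\dots,a_l)$. Then $L$ has a diagram $G[c;(q-r)/r]$ with $\Lambda(G)=C(\sigma;2)$ and $c=y_1$.*

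*Proof.* We reduce $s$ one step at a time, changing the list $a_1,\dots,a_l$ as we go. Throughout, we keep a diagram $G[c;\rho]$ of $L$, with $\rho>0$, such that
$$\Lambda(G)=C(\sigma;a_1,\dots,a_l),\qquad c=y_s,\qquad q/r=[a_1,\dots,a_{l-1},\,a_l+\rho-1]^-. \tag{6}$$
Lemma 2 provides the initial diagram, with $\rho=1$. The edge $c$ is never a bridge, because by (2) no vector of norm $1$ has $y_s\ne0$.

*Suppose that $a_l\ge3$.* The vector $\psi$ with $y_s=1$, $y_{s-1}=-1$ and all other entries $0$ lies in the lattice. It has norm $2$ and $c(\psi)=1$, so it is non-zero on exactly one other edge $d$. Orient $d$ so that $d(\psi)=-1$. Pairing with $\psi$ gives $y_s-y_{s-1}=c-d$, and hence $d=y_{s-1}$.

The edge values of $\psi$ sum to zero around every cycle, so a cycle containing one of $c,d$ contains both. Thus $c$ and $d$ are in series. Flype $d$ next to the tangle and absorb it. This gives the diagram $(G/c)[d;\rho+1]$. The lattice of $G/c$ is the sublattice $\{y_s=0\}$, which is $C(\sigma;a_1,\dots,a_l-1)$. So (6) is preserved.

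*Suppose that $a_l=2$ and $l\ge2$.* Then $y_s=y_{s-1}$. Deleting $c$ subtracts $y_s^2$ from the quadratic form, so $\Lambda(G-c)=C(\sigma;a_1,\dots,a_{l-1})$. By Lemma 2, $G-c$ has an edge $d$ with $d=y_{s-1}$.

The edges $c$ and $d$ define the same non-zero form, so they are parallel. Flype $d$ next to the tangle and absorb it. This gives the diagram $(G-c)[d;\rho/(1+\rho)]$. Again (6) is preserved, because
$$a_{l-1}-\frac1{1+\rho}=a_{l-1}+\frac{\rho}{1+\rho}-1 .$$

The process stops when $l=1$ and $a_1=2$. Then (6) reads $q/r=1+\rho$. ∎

## 6. Proof of the theorem

### The sign condition

The Gordon–Litherland formula [GL] says that the signature of a knot is the signature of a Goeritz form, plus the number of negative crossings of weight $-1$, minus the number of positive crossings of weight $+1$.

Suppose that $G[c;-1]$ is an unknot diagram, with Goeritz form $Q$. Apply the formula to $D(G)$ and to $G[c;-1]$, and subtract. This gives
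$$\operatorname{sig}D(G)=\operatorname{rank}\Lambda(G)-\operatorname{sig}Q-\begin{cases}2&\text{if }c\text{ is positive in }D(G),\\0&\text{if }c\text{ is negative in }D(G).\end{cases}$$
So *the sign condition in (iii) holds if and only if $Q$ is positive definite.*

### (ii)⇒(iii)

We have $\det L=p$, since this is the determinant of the Goeritz lattice. Take the alternating diagram $G[c;(q-r)/r]$ given by Proposition 4. On $C(\sigma;2)$ the $x_i$ are coordinates, and
$$c=y_1=y_0=\sum\sigma_ix_i,\qquad \sum_e e^2=\sum x_i^2+2c^2 .$$
So Proposition 3 applies, and $c$ is an unknotting crossing of $D'=D(G)$. The form $Q=\sum x_i^2$ is positive definite, which gives the sign condition.

### (iii)⇒(i)

Write $D'=D(G)$. Since $G[c;-1]$ is an unknot, a ball around $c$ lifts to a neighbourhood of a knot $\kappa$ in its branched double cover $S^3$. The Montesinos trick ([Mo]; see also [Go]) identifies tangle slopes with surgery slopes on $\kappa$ by a unimodular transformation that sends $-1$ to the meridian. Explicitly, there is an integer $N$ such that
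$$\Sigma(G[c;\rho])=S^3_{-(N+\rho/(1+\rho))}(\kappa)\qquad\text{for all }\rho. \tag{7}$$
The overall sign depends only on orientation conventions. It can be checked on three parallel edges, which give the right-handed trefoil, whose cover is $-3/2$-surgery on the unknot.

Let $A$ be the number of spanning trees of $G$ that avoid $c$, and $B$ the number that contain $c$. By the matrix-tree theorem, these are the determinants of the links $G[c;\infty]$ and $G[c;0]$, and $\det Q=A-B$. By (7), $A=|N+1|$ and $B=|N|$.

The sign condition makes $Q$ positive definite. So $|N+1|>|N|$, that is, $N\ge0$. For $\rho=(q-r)/r$, the coefficient in (7) is $-(Nq+q-r)/q$. The positive integer $Nq+q-r$ equals $|H_1(\Sigma(L))|=\det L=p$. So the coefficient is $-p/q$.

### (i)⇒(ii)

As in [M1, Section 2], we only have to check the hypothesis of Gibbons's theorem. Let $K$ be a knot of genus $\gamma$, and let $O$ be the unknot. Using Heegaard Floer correction terms, put
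$$\delta_i=d(S^3_{p/q}(K),i)-d(S^3_{p/q}(O),i)\qquad(0\le i<p).$$
We use four published results.

- **Ozsváth–Szabó** [OS, Section 3]. If $D(G)$ is a reduced alternating diagram of $L$, then $-\Sigma(L)$ is an L-space. It bounds a sharp, simply connected, negative-definite 4-manifold with intersection lattice $-\Lambda(G)$.
- **Greene** [Gr1, Theorem 1.1]. Suppose that $K$ has a positive L-space surgery, and that $S^3_n(K)$ bounds a smooth negative-definite 4-manifold with torsion-free $H_1$. Then $2\gamma\le n-\sqrt n$.
- **Ni–Wu** [NW, Proposition 1.6]. We have $\delta_i=-2\max\{V_{\lfloor i/q\rfloor},H_{\lfloor (i-p)/q\rfloor}\}$, where $V_j$ and $H_j$ are invariants of $K$ with $V_j=H_{-j}=0$ for $j\ge\gamma$.
- **Gibbons** [Gi, Theorem 1.2]. Suppose that $S^3_{p/q}(K)$ bounds a sharp, simply connected, negative-definite 4-manifold with intersection lattice $-\Lambda$, and that at least $q-r+1$ of the $\delta_i$ vanish. Then $\Lambda$ embeds with finite index in a $p/q$-changemaker lattice.

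Assume (i), and let $D(G)$ be an alternating diagram of $L$. Nugatory crossings only add orthogonal summands $\mathbb Z$ to $\Lambda(G)$, and these correspond to zero entries of $\sigma$. So we may assume that the diagram is reduced. Let $K$ be the mirror of $\kappa$. Then $S^3_{p/q}(K)=-\Sigma(L)$ is an L-space and bounds the Ozsváth–Szabó manifold $X$.

The expansion $p/q=[n,a_1,\dots,a_l]^-$ gives a positive-definite 2-handle cobordism $W$ from $S^3_n(K)$ to $S^3_{p/q}(K)$. The manifold $X\cup-W$ is simply connected and negative definite, with boundary $S^3_n(K)$. Since $n\ge2$, Greene's bound gives $2\gamma\le n-2$.

We also have $p>(n-1)q$. So each of the $q$ integers $i$ with $\gamma q\le i<(\gamma+1)q$ satisfies $i<p$ and $\lfloor(i-p)/q\rfloor\le-\gamma$. By the Ni–Wu formula, $\delta_i=0$ for all of them.

By Gibbons's theorem, $\Lambda(G)$ has finite index in a $p/q$-changemaker lattice. Both lattices have determinant $p$, so they are equal. This completes the proof of the theorem. ∎

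### Consequences

**Corollary 5** ([M1, Theorem 1.2]). *Let $L$ be an alternating link, and let $p/q$ be a non-integer with $|p/q|>1$. Then $\Sigma(L)$ is $p/q$-surgery on a knot in $S^3$ if and only if $L$ has an alternating diagram obtained from an almost-alternating diagram of the unknot by a rational tangle replacement whose corresponding surgery has slope $p/q$.*

*Proof.* The "if" direction is immediate. For the converse, mirror $L$ if necessary so that the slope is negative. By (iii), $L$ has a diagram $G[c;(q-r)/r]$ such that $G[c;-1]$ is an unknot. The proof of (iii)⇒(i) shows that this replacement has the required slope. ∎

**Corollary 6** ([M2, Theorem 1]). *For a non-trivial alternating knot, the following are equivalent: it has unknotting number one; its branched double cover is half-integer surgery on a knot in $S^3$; every alternating diagram of it has an unknotting crossing.*

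*Proof.* The first condition implies the second by the Montesinos trick, and the third clearly implies the first. Assume the second. A non-trivial alternating knot has determinant $p\geq 3$. So, after mirroring if necessary, (ii) holds with $q=2$, and every alternating diagram has Goeritz lattice of the form $C(\sigma;2)$. Lemma 2 and Proposition 3 apply directly to that diagram. ∎
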